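\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\large\bf $N=2$ Nonlinear Sigma Models with Finitely Many\\
Auxiliary Fields: Five Off-Shell Supersymmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that five of the eight supersymmetries of any hyper-K\"ahler sigma
model, in four, five or six dimensions, close off shell on the components of
its $N=1$ chiral superfields. Superpotentials are allowed. We then prove that
no finite set of auxiliary fields can close six supersymmetries, or add a fifth
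to those of $N=1$ superspace, unless the holomorphic tangent bundle is divisible
by two in the equivariant K-theory of the vacua. Five is therefore the exact
maximum for the massive hypermultiplet, for the Eguchi-Hanson model with a
superpotential, and for the massless model on $T^*CP(2)$.
\end{abstract}

\section{Introduction}

A sigma model with eight supercharges in four, five or six dimensions has a
hyper-K\"ahler target \cite{AGF,ST}. It can be written in terms of
four-dimensional $N=1$ chiral superfields \cite{HKLR}. Bagger and Xiong
\cite{BX} developed this description in four and five dimensions, with
superpotentials, and it was later extended to six dimensions \cite{GPT} and to
anti-de Sitter space \cite{AdS}. In flat space the four manifest supercharges
close off shell, and so do the four hidden ones, but the mixed anticommutators
need the field equations.

All eight supercharges can be closed by using infinitely many auxiliary fields
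\cite{Harmonic,LR}, or by enlarging the algebra with an off-shell central charge
\cite{FS}. Otherwise the options are limited. Counting arguments
\cite{SR,HSW} exclude a finite, covariant realization of all eight on a charged
hypermultiplet, although a free neutral one admits such a realization
\cite{HST,LR}. Berkovits \cite{Berkovits} showed that it can pay to close only a
non-covariant subset of the supercharges. The work closest to ours is that of
Hul\'\i k and Grassi \cite{HG}, who treat the free massless hypermultiplet in
four dimensions. They close five supercharges. They also show that six cannot be
closed, and that $N=1$ cannot be extended, within an ansatz: the auxiliary fields
are bosons, they enter the fermion variation without derivatives, and the
on-shell transformations are held fixed.

In this paper we remove both the restriction to free fields and the ansatz.
First, we close five supercharges for every hyper-K\"ahler target, with the
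action and fields of refs.~\cite{BX,GPT}. Second, we find a topological
obstruction to doing better. It applies to any finite set of bosonic and
fermionic auxiliary fields, with any derivative couplings, and it assumes neither
Lorentz covariance nor $R$-symmetry. Whenever the obstruction is present, five is
the exact maximum, our construction gives every set of five that can be closed,
and none of these sets contains the $N=1$ algebra. For such models the on-shell
closure found in \cite{BX} cannot be repaired by finitely many auxiliary
superfields.

Section 2 gives the construction in six dimensions. Section 3 reduces it to five
and four dimensions and adds superpotentials. Section 4 derives the obstruction,
section 5 evaluates it in examples, and section 6 describes what remains open.

\section{Six Dimensions}

\subsection{Hyper-K\"ahler manifolds and quaternionic spinors}

Let $M$ be a hyper-K\"ahler manifold with real coordinates $\phi^\mu$. Let $V$ be
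its holomorphic tangent bundle in one complex structure, and $\Omega_{ab}$ the
holomorphic symplectic form. We use the following standard facts \cite{ST,FKS}.
There is a covariantly constant isomorphism $f^{ia}_\mu$ from $TM\otimes\CC$ to
$\CC^2\otimes V$, in terms of which the metric and the curvature of $V$ are
\be
g_{\mu\nu}=\epsilon_{ij}\Omega_{ab}f^{ia}_\mu f^{jb}_\nu ,\qquad
R_{\mu\nu}{}^a{}_d=\epsilon_{ij}f^{ib}_\mu f^{jc}_\nu R^a{}_{bcd},
\ee
with $\epsilon_{12}=1$. The tensors $R_{abcd}=\Omega_{ae}R^e{}_{bcd}$ and
$\nabla_{ie}R_{abcd}$ are totally symmetric in their $V$ indices. For any
derivative or variation $\delta$, we write $\delta\phi^a$ for the column with
entries $f^{ia}_\mu\delta\phi^\mu$.

We represent quaternions as $2\times2$ complex matrices, with quaternionic
conjugate $\bar\rho=\epsilon\rho^T\epsilon^{-1}$, and set
$J={\rm diag}(\epsilon,\epsilon)$. Spacetime indices take the values $m=0,1,2,3$
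and $M=m,5,6$, and the metric is mostly plus. Define
\be
\gamma^M\partial_M=\begin{pmatrix}\partial_+&\partial_\perp\\
\bar\partial_\perp&\partial_-\end{pmatrix}J,\qquad
\tilde\gamma^M\partial_M=J\begin{pmatrix}\partial_-&-\partial_\perp\\
-\bar\partial_\perp&\partial_+\end{pmatrix},
\ee
where $\partial_\pm=\partial_0\pm\partial_1$ and
$\partial_\perp=\partial_2+{\bf i}\partial_3+{\bf j}\partial_5+{\bf k}\partial_6$.
These $4\times4$ matrices are antisymmetric, and
\be
\gamma^M_{\alpha\beta}=\tfrac12\epsilon_{\alpha\beta\gamma\delta}
\tilde\gamma^{M\gamma\delta},\qquad
\gamma^M\tilde\gamma^N+\gamma^N\tilde\gamma^M=2\eta^{MN}.
\ee

A supercharge $Q(\lambda)$ is labelled by a commuting $2\times4$ matrix
$\lambda^{i\alpha}$. The real supercharges are $\lambda=(\rho\ \ \sigma)\in\HH^2$.
The Lorentz group $SL(2,\HH)$ acts from the right. The supersymmetry algebra is
\be\label{alg}
Q(\lambda)^2=\partial_v\equiv v^M\partial_M,\qquad
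\lambda\gamma^M\lambda^T=v^M\epsilon .
\ee
If this holds on a linear space of $\lambda$'s, all anticommutators on that space
follow by polarization. For real $\lambda$,
$\partial_v=|\rho|^2\partial_++|\sigma|^2\partial_-
+2\,{\rm Re}(\rho\,\partial_\perp\bar\sigma)$, so the subspace $\CC\oplus\CC$ is
the four-dimensional $N=1$ algebra.

We also need $\tilde v=\lambda^T\epsilon\lambda=-\frac12v_M\tilde\gamma^M$ and its
dual $\hat v=-\frac12v_M\gamma^M$. They satisfy
\be\label{fierz}
\gamma^M\tilde v+\hat v\tilde\gamma^M=-v^M ,\qquad
\hat v=\begin{pmatrix}|\sigma|^2&-\bar\rho\sigma\\
-\bar\sigma\rho&|\rho|^2\end{pmatrix}J .
\ee

\subsection{Five off-shell supersymmetries}

In $N=1$ superspace the model is \cite{BX,GPT}
\be\label{super}
\int d^6x\,d^4\theta\,K(\Phi,\bar\Phi)+\Big[\int d^6x\,d^2\theta\,
H_a(\Phi)(\partial_5-i\partial_6)\Phi^a+{\rm h.c.}\Big],
\ee
where $\Omega_{ab}=H_{a,b}-H_{b,a}$. As shown in these references, its component
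form is the on-shell sigma model plus the norm squared of the auxiliary field,
shifted by its on-shell value. We call the shifted field $F$ and regard it as a
real tangent vector $F^{ia}$. Up to constant rescalings and a total derivative,
\be\label{L}
\begin{split}
\cL={}&-\tfrac12\Omega_{ab}\,\partial^M\phi^{aT}\epsilon\,\partial_M\phi^b
+\tfrac12\Omega_{ab}F^{aT}\epsilon F^b\\
&-\tfrac12\Omega_{ab}\psi^{aT}\tilde\gamma^MD_M\psi^b
-\tfrac1{24}\epsilon^{\alpha\beta\gamma\delta}R_{abcd}\,
\psi^a_\alpha\psi^b_\beta\psi^c_\gamma\psi^d_\delta .
\end{split}
\ee
Here $D_M=\partial_M+\partial_M\phi^\mu\omega_\mu$, with $\omega$ the connection
on $V$. The reality conditions say that, in a unitary symplectic frame, the
matrices $\delta\phi^{ia}$, $F^{ia}$ and $\psi^a_\alpha$ consist of quaternion
blocks. Our conjugation does not reverse the order of fermions, so no factors of
$i$ appear.

The fermion field equation is $\cE^a=0$, where
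\be\label{T}
\cE^a=\tilde\gamma^MD_M\psi^a+T^a,\qquad
R^a{}_{bcd}\psi^b_\beta\psi^c_\gamma\psi^d_\delta
=\epsilon_{\alpha\beta\gamma\delta}T^{\alpha a}.
\ee
The second equation defines $T$. Its left side is antisymmetric in the spinor
indices because $R$ is symmetric.

Let $\nu$ be a $4\times2$ matrix of quaternion blocks. We define an odd derivation
$Q$, with covariant form $\cQ=Q+Q\phi^\mu\omega_\mu$, by
\be\label{susy}
\begin{split}
Q\phi^a&=\lambda\psi^a,\\
\cQ\psi^a&=U^a+\nu F^a,\qquad U^a\equiv-\gamma^M\lambda^T\epsilon\,\partial_M\phi^a,\\
\cQ F^a&=-\epsilon\,\nu^T\cE^a .
\end{split}
\ee
The use of a second spinor $\nu$ follows \cite{Berkovits}. Since the connection
has no torsion, $\cQ\,\partial_M\phi^a=\lambda D_M\psi^a$ and
$\cQ(Q\phi^a)=Q^2\phi^a$. On sections of $V$,
\be\label{curv}
[\cQ,D_M]=Q\phi^\mu\partial_M\phi^\nu R_{\mu\nu},\qquad
\cQ^2=Q^2+Q^2\phi^\mu\omega_\mu+\tfrac12Q\phi^\mu Q\phi^\nu R_{\mu\nu}.
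\ee

We first check invariance. The term containing $\nabla R$ vanishes, because it
antisymmetrizes five spinor indices. Up to a total derivative, what remains is
\be
\begin{split}
Q\cL={}&-\Omega_{ab}\,\partial^M\phi^{aT}\epsilon\lambda D_M\psi^b
+\Omega_{ab}F^{aT}\nu^T\cE^b\\
&-\Omega_{ab}(U^a+\nu F^a)^T\cE^b
+\tfrac12\Omega_{ab}\psi^{aT}\tilde\gamma^M[\cQ,D_M]\psi^b .
\end{split}
\ee
The $F$ terms cancel. By (\ref{T}) and (\ref{curv}), the last term equals
\be
\tfrac12\tilde\gamma^{M\alpha\beta}(\lambda^T\epsilon\,\partial_M\phi^a)^\gamma\,
\epsilon_{\delta\alpha\gamma\beta}\,\Omega_{ab}T^{\delta b}=\Omega_{ab}U^{aT}T^b ,
\ee
so the terms cubic in $\psi$ cancel as well. This leaves
$\Omega_{ab}\partial_M\phi^{aT}\epsilon\lambda
(\gamma^M\tilde\gamma^N-\eta^{MN})D_N\psi^b$. The bracket is antisymmetric in
$M,N$, and $D_{[N}\partial_{M]}\phi=0$, so this is a total derivative. The action
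is invariant for all $\lambda$ and $\nu$.

Next we show that the algebra closes off shell, for real $\lambda\ne0$, if
\be\label{cond}
\lambda\nu=0,\qquad \nu\epsilon\nu^T=\hat v .
\ee
On the scalars, (\ref{alg}) gives
$Q^2\phi^a=\lambda U^a+\lambda\nu F^a=\partial_v\phi^a$. On the fermions,
(\ref{fierz}) gives
\be
\cQ^2\psi=-\gamma^M\tilde vD_M\psi-\hat v\,\cE=v^MD_M\psi-\hat vT .
\ee
The curvature term in (\ref{curv}), acting on $\psi_\delta$, is
$\frac12\tilde v^{\beta\gamma}\epsilon_{\alpha\beta\gamma\delta}T^\alpha
=-(\hat vT)_\delta$. Hence $Q^2\psi=\partial_v\psi$. For $F$ we use an argument
that also appears in \cite{HG}. The even derivation $\Delta=Q^2-\partial_v$
commutes with $Q$ and $\partial_M$, and it annihilates $\phi$ and $\psi$.
Therefore $0=\Delta Q\psi=\nu\,\Delta F$. Since $\hat v\neq0$, the matrix $\nu$
has rank two, and $\Delta F=0$.

The curvature has thus dropped out of the closure conditions, which are those of
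the free theory. We solve them as in \cite{HG}:
\be\label{nu}
\lambda=(\rho\ \ \sigma),\qquad \nu=\begin{pmatrix}\sigma\\-\rho\end{pmatrix}.
\ee
Then
\be
\lambda\nu=[\rho,\sigma],\qquad
\nu\epsilon\nu^T=\begin{pmatrix}|\sigma|^2&-\sigma\bar\rho\\
-\rho\bar\sigma&|\rho|^2\end{pmatrix}J ,
\ee
so (\ref{cond}) holds exactly when $\rho$ and $\sigma$ commute. They commute on
$\CC\oplus\CC$, which is the $N=1$ algebra. They also commute on $\HH\oplus\RR$,
which has dimension five.

We call a real five-plane in $\HH^2$ {\it special} if it contains a quaternionic
line $\HH\lambda_0$. It then equals $\HH\lambda_0\oplus\RR\lambda_1$ for some basis
$\lambda_0,\lambda_1$ of $\HH^2$, and so equals $(\HH\oplus\RR)h$ for some
$h\in SL(2,\HH)$. The conditions (\ref{cond}) are preserved by
$\lambda\to\lambda h$, $\nu\to h^{-1}\nu$. We conclude that {\it for every
hyper-K\"ahler target, every special five-plane of supercharges closes off shell
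on the fields of (\ref{super}).}

\section{Superpotentials}

Superpotentials follow by Scherk-Schwarz reduction \cite{SS}, as they do on shell
\cite{ST}. A tri-holomorphic Killing vector $X$ acts on $M$ and on $V$, and
preserves $f$, $\Omega$ and the connection. Its action $L_X$ on $(\phi,\psi,F)$
therefore contains no spacetime derivatives and commutes with (\ref{susy}).

To reach five dimensions we impose $\partial_6=L_X$ on all fields. To reach four
we also impose $\partial_5=L_Y$, where $Y$ is a second tri-holomorphic Killing
vector with $[X,Y]=0$. Either vector may vanish. The constraints are preserved by
$Q$. In section 2 we found $Q\cL=\partial_Mj^M$, with $j^M$ built from invariant
tensors, so $L_Xj^M=L_Yj^M=0$ and the reduced action is invariant. Its scalar
potential is $\frac12|X|^2$ in five dimensions and $\frac12(|X|^2+|Y|^2)$ in four.
The models of \cite{BX} have $X^a\propto\Omega^{ab}P_b$, where $P$ is the
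superpotential. In four dimensions they correspond to parallel $X$ and $Y$.

Every special five-plane still closes off shell. In four dimensions the algebra is
\be\label{alg4}
Q(\lambda)^2=\partial_v=v^m\partial_m+v^5L_Y+v^6L_X .
\ee

\section{General Auxiliary Fields}

\subsection{Assumptions and result}

We now ask whether more auxiliary fields can close any other set of five or more
supercharges. Let $G$ be a compact group of tri-holomorphic isometries that
preserves $X$ and $Y$ and contains their flows. When there is no potential, $G$
may be trivial.

Consider a theory of $\phi$, $\psi$ and finitely many further bosons and fermions,
which take values in bundles over $M$. Suppose it has odd symmetries $Q(\lambda)$,
linear in $\lambda$, for $\lambda$ in a real subspace $S\subset\HH^2$. The action
and the symmetries are to be real, translation invariant, and of finite order in
derivatives. We call this a {\it finite off-shell formulation} of $S$ if
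\begin{enumerate}
\item The further fields are auxiliary: their own field equations determine them
as local functions of $\phi$ and $\psi$, and their linearized kinetic operator has
an inverse that is again a differential operator.
\item Eliminating them gives the sigma model action. It also gives the on-shell
supersymmetry transformations, up to terms proportional to the field equations
and their derivatives.
\item $G$ acts on all fields without derivatives, preserves the action, and
commutes with $Q(\lambda)$.
\item $Q(\lambda)^2=\partial_v$ on all fields, without use of the field equations.
\end{enumerate}
Conditions 3 and 4 say that the only central charges are the ordinary flavor
symmetries $L_X$ and $L_Y$. The construction of sections 2 and 3 satisfies all four
conditions.

Let $M_0$ be any compact $G$-invariant set of vacua, that is, of common zeros of
$X$ and $Y$. Recall that $K_G(M_0)$ is the group of formal differences of complex
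$G$-bundles over $M_0$. For a point it is the representation ring of $G$. We will
prove the following.

\begin{quote}\it
Let $\dim S\ge5$, and suppose that $S$ is not a special five-plane. If $S$ has a
finite off-shell formulation in four, five or six dimensions, then
\be\label{even}
[V|_{M_0}]\ \in\ 2\,K_G(M_0).
\ee
\end{quote}

The hypothesis covers every $S$ with $\dim S\geq6$. It also covers every $S$ that
properly contains $\CC\oplus\CC$. Indeed, inside a five-plane a quaternionic line
would meet $\CC\oplus\CC$ in at least three real dimensions. But if
$\lambda\neq0$ and $\tau\lambda$ both lie in $\CC\oplus\CC$, then $\tau\in\CC$, so
the intersection has dimension at most two.

Two reductions simplify the proof. First, a formulation in five or six dimensions
gives one in four when we drop the dependence on the extra coordinates, so we work
in four. Second, a six-plane contains at most one quaternionic line, and hence
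contains a five-plane that is not special. We may therefore take $\dim S=5$.

The idea is to attach an index to the off-shell fields near a complex supercharge
with $Q^2=0$. The fields and their field equations contribute conjugate indices,
whose sum is fixed by the physical spectrum. Reality then forces the two
contributions to be equal. The description of multiplets by data on the variety
of nilpotent supercharges comes from the pure spinor literature
\cite{ESW,HNSW}.

\subsection{The linearized theory}

Expand about the constant solution at $x\in M_0$. This solution is supersymmetric:
its variation solves the linearized field equations, the physical part vanishes by
condition 2, and the auxiliary part then vanishes by condition 1. The fluctuations,
bosons $B$ and fermions $\chi$, take values in a real $\mathbb{Z}_2$-graded
$G$-bundle over $M_0$. We call its complexification $E$.

Write the quadratic Lagrangian as $\frac12B^T\cK_BB+\frac12\chi^T\cK_F\chi$, and
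the transformations as $QB=r\chi$, $Q\chi=tB$. All operators are polynomials in
$\partial_m$ whose coefficients are equivariant bundle maps. Since $X$ and $Y$
vanish on $M_0$, the generators $L_X$ and $L_Y$ are bundle maps that commute with
these coefficients. We extend $Q$ linearly to $\lambda\in S_\CC=S\otimes\CC$.

Let $O^\dagger(\partial)=O(-\partial)^T$, so that $\cK_B^\dagger=\cK_B$ and
$\cK_F^\dagger=-\cK_F$. Invariance of the action means
$\cK_Br+t^\dagger\cK_F=0$. Together with its adjoint, this reads
\be
\cK Q=Q^\vee\cK,\qquad
Q=\begin{pmatrix}0&r\\t&0\end{pmatrix},\qquad
Q^\vee=\begin{pmatrix}0&-t^\dagger\\r^\dagger&0\end{pmatrix},
\ee
where $\cK=\cK_B\oplus\cK_F$ maps $E$ to $E^*$. Both $Q$ and $Q^\vee$ square to
$\partial_v$. So does
\be\label{cone}
\cD=\begin{pmatrix}Q&0\\ \cK&-Q^\vee\end{pmatrix}\qquad\mbox{on }E\oplus E^* .
\ee
This is the linearized Batalin-Vilkovisky operator. It is odd once we reverse the
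parity of $E^*$. Off-shell closure is what allows the zero in its upper right
corner.

We now eliminate the auxiliary fields from $\cD$. By condition 1 we can complete
the square, so that $E=E_0\oplus E_1$ and $\cK=\cK_0\oplus\cK_1$. Here
$E_0=(\CC^2\oplus\CC^4)\otimes V$ contains the physical fields, $\cK_0$ is their
free kinetic operator, and $\cK_1$ has a polynomial inverse. By condition 2, the
$E_0\to E_0$ block of $Q$ is $Q_0+\mu\cK_0$, where $Q_0$ is the linearization of
(\ref{susy}) at $F=0$. The polynomial $\mu$ is unique, and hence equivariant,
because $\det\cK_0$ is a nonzero polynomial.

The subspace $E_1\oplus\cD E_1$ is invariant under $\cD$. It is complementary to
$E_0\oplus E_0^*$, because the $E_1\to E_1^*$ block of $\cD$ is $\cK_1$. The
operator induced on the quotient $E_0\oplus E_0^*$ has first column
$(Q_0+\mu\cK_0,\ \cK_0)^T$. Conjugation by
$\left(\begin{smallmatrix}1&-\mu\\0&1\end{smallmatrix}\right)$ removes $\mu$. If
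the second column is then $(W,Q')^T$, the square of the operator gives
\be
Q_0^2+W\cK_0=\partial_v,\qquad \cK_0Q_0+Q'\cK_0=0 .
\ee
These equations fix $W$ and $Q'$, again because $\det\cK_0\ne0$. By
(\ref{fierz}), $Q_0^2-\partial_v$ vanishes on the scalars and equals
$\hat v\tilde\gamma^M\partial_M$ on the fermions. The quotient operator is therefore
\be\label{D0}
\cD_0=\begin{pmatrix}Q_0&W\\ \cK_0&-Q_0^\vee\end{pmatrix},
\ee
where $W=\hat v\otimes\Omega^{-1}$ on the fermions and $W=0$ on the scalars.

Note that $\cD_0$ does not depend on the choice of auxiliary fields. It is the
reduction of a six-dimensional operator, which squares to $v^M\partial_M$ for any
six commuting quantities $\partial_M$.

\subsection{Nilpotent supercharges}

The matrices with $v=0$ are those of the form $\lambda=uw$, where $u\in\CC^2$ is a
column and $w\in\CC^4$ is a row. Let $\lambda\to\lambda^c$ be the complex
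conjugation that fixes $\HH^2$. It obeys $v^M(\lambda^c)=v^M(\lambda)^*$. We need
a connected family of nilpotent elements of $S_\CC$ that is invariant under this
conjugation.

Let $W_u=\{w:uw\in S_\CC\}$. This is the kernel of a $3\times4$ matrix linear in
$u$. We claim that $\dim W_u=1$ for all but finitely many $[u]\in CP(1)$. It is
enough to find one such $u$.

To this end let $N=S^\perp$, a real three-plane. Let $I$ be a unit imaginary
quaternion, acting from the left, and choose $u$ with $Iu=iu$. Then $uW_u$ is the
$+i$ eigenspace of $I$ in the complexification of $S\cap IS=(N+IN)^\perp$. It is
one-dimensional if $N\cap IN=0$. Suppose that this fails for both $I={\bf i}$ and
$I={\bf j}$. Then $N\cap{\bf i}N$ and $N\cap{\bf j}N$ are two-planes in $N$, and
they share a vector $n\ne0$. The vectors $n,{\bf i}n,{\bf j}n$ span $N$, so $S$
contains the quaternionic line $(\HH n)^\perp$. Since $S$ is not special, the
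claim follows.

We must discard a few more points. The bivectors $w\wedge\CC^4$, regarded as
vectors in the same way as $\tilde v$, form a totally null three-plane $\Pi(w)$.
Let $n_\pm=e_5\pm ie_6$. These two vectors are not orthogonal, so $\Pi(w)$ cannot
contain both. For $w$ spanning $W_u$, the condition $n_+\in\Pi(w)$ is algebraic in
$u$. If it held identically, conjugation would give $n_-\in\Pi(w)$ as well. Hence
it holds for only finitely many $[u]$, and the same is true for $n_-$. Define
\be
Z=\{\,uw\in S_\CC\ :\ uw\ne0,\ \ \dim W_u=1,\ \ n_\pm\notin\Pi(w)\,\}.
\ee
This is a $\CC^*$ bundle over a sphere with finitely many punctures. It is
connected, and $Z^c=Z$.

Near a point $\lambda_0=uw$ of $Z$, row and column operations give
\be\label{normal}
\lambda=k\begin{pmatrix}1&0&0&0\\0&z_1&z_2&z_3\end{pmatrix}h ,
\ee
where $k$, $h$ and $z_j$ are holomorphic in $\lambda$, the matrices $k$ and $h$
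are invertible, and $z_j(\lambda_0)=0$. The differentials $dz_j$ vanish on
$u\,\CC^4$, and $S_\CC+u\,\CC^4$ has dimension $5+4-1=8$. The $dz_j$ thus remain
independent on $S_\CC$, and the $z_j$ are coordinates transverse to $Z$. We let
$D\subset S_\CC$ be a small transverse disc, of real dimension six, with
coordinates $z_j$.

From (\ref{normal}) we have $v=\sum_jz_jn_j(\lambda)$, where the $n_j(\lambda_0)$
form a basis of $\Pi(w)$. A null vector with no four-dimensional components is
proportional to $n_+$ or $n_-$. The $4\times3$ matrix $n_j^m$ therefore has rank
three near $\lambda_0$, and the $z_j$ are linear combinations of the four $v^m$.
This has two consequences. First, the $v^m$ have no common zero on $\partial D$.
Second, there are continuous functions $\alpha_m,\beta_m$ near $\lambda_0$ with
\be\label{ab}
v^6=\alpha_mv^m,\qquad v^5=\beta_mv^m .
\ee

\subsection{The index}

We use some standard K-theory \cite{Segal}. Let $d$ be an odd equivariant map,
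with $d^2=0$, on a $\mathbb{Z}_2$-graded $G$-bundle over $M_0\times D$. Suppose it
is exact over $M_0\times\partial D$. There, $d+d^*$ identifies the even and odd
parts, and so defines a class in $K_G(M_0\times D,M_0\times\partial D)$.

This class is a homotopy invariant. It vanishes if $d$ is exact everywhere, and it
changes sign when the parity is reversed. The transposed complex has the complex
conjugate class. The class is additive for block triangular $d$ whose diagonal
blocks are exact on the boundary, as one sees by scaling the off-diagonal block to
zero. By Bott periodicity every class is uniquely of the form $\xi\,b$, where
$\xi\in K_G(M_0)$ and $b$ is the class of the Koszul complex
\be\label{koszul}
\CC\xrightarrow{\ z\ }\CC^3\xrightarrow{\ z\times\ }\CC^3
\xrightarrow{\ z\cdot\ }\CC .
\ee
Because $D$ has odd complex dimension, $\bar b=-b$. Reversing the orientation of
$D$ also sends $b$ to $-b$.

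In all the operators of section 4.2 we now substitute
\be\label{subst}
\partial_m\ \to\ -\alpha_m(\lambda)L_X-\beta_m(\lambda)L_Y .
\ee
Without a potential, this just sets the momentum to zero. The substitution
preserves all operator identities, since $L_X$ and $L_Y$ commute with each other
and with the coefficients. By (\ref{alg4}) and (\ref{ab}) it sends $\partial_v$ to
zero, so $Q$, $Q^\vee$, $\cD$ and $\cD_0$ become differentials.

They are exact on $\partial D$. To see this, differentiate $Q^2=\partial_v$ with
respect to the variable $\partial_m$ before substituting:
\be\label{homotopy}
Q\,Q^{(m)}+Q^{(m)}Q=v^m,\qquad Q^{(m)}=\partial Q/\partial(\partial_m).
\ee
At each point of $\partial D$ some $v^m$ is nonzero, so every closed vector is
exact. The same argument applies to the other three operators.

Let $\xi\,b$ be the class of $(E,Q)$. Here we use that $E$ has finite rank. The
solutions of (\ref{ab}) form a convex set, and any two small holomorphic
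transverse discs are isotopic with their orientations, so $\xi$ depends only on
$\lambda_0$. It is locally constant on $Z$, and hence constant.

Now use reality. The conjugate of the complex over $D$ is the complex over $D^c$,
with the conjugate solution of (\ref{ab}). The map $D\to D^c$ reverses
orientation. Therefore $\overline{\xi(\lambda_0)}\,\bar b=-\xi(\lambda_0^c)\,b$.
Since $\lambda_0^c$ also lies in $Z$,
\be\label{real}
\bar\xi=\xi .
\ee

Finally, we compute the class of $\cD$ in two ways. The operator $Q^\vee$ is the
transpose of $Q$, up to a sign in one block that can be rotated away by a phase.
Its class is $\bar\xi\,\bar b=-\bar\xi\,b$. It enters (\ref{cone}) with reversed
parity, so
\be\label{first}
[\cD]=(\xi+\bar\xi)\,b .
\ee
On the other hand, the subcomplex $E_1\oplus\cD E_1$ is exact everywhere, so
$[\cD]=[\cD_0]$. In $\cD_0$ we can multiply all six substituted $\partial_M$ by a
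common factor and scale it to zero. This keeps $\partial_v=0$, and by
(\ref{homotopy}) it keeps the complex exact on $\partial D$. At the end, after
identifying $V^*$ with $V$ by $\Omega$, we are left up to signs with $V$ tensored
with
\be
\CC^2\xrightarrow{\ \lambda^T\ }\CC^4\xrightarrow{\ \hat v\ }\CC^4
\xrightarrow{\ \lambda\ }\CC^2 .
\ee
Under $\lambda\to k\lambda h$ we have
$\hat v\to\det k\,\det h\ h^{-1}\hat v\,(h^{-1})^T$, so the factors $k$ and $h$ in
(\ref{normal}) are changes of basis. Once they are removed, $\hat v$ is the cross
product with $z$ on the last three components. The complex is then the sum of two
identity maps and (\ref{koszul}), and
\be\label{second}
[\cD]=\pm[V|_{M_0}]\,b .
\ee
Equations (\ref{real}), (\ref{first}) and (\ref{second}) give
$[V|_{M_0}]=\pm2\xi$, which proves (\ref{even}).

Combining this with sections 2 and 3, we obtain a classification. {\it If
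(\ref{even}) fails for some $M_0$, then a space of five or more supercharges has a
finite off-shell formulation if and only if it is a special five-plane.}

\section{Examples}

Condition (\ref{even}) is easy to test. At a vacuum fixed by $G$, it says that
every irreducible representation occurs in $V$ an even number of times. For
trivial $G$, it implies that the total Chern class of $V$ is the square of an
integral class.

\subsection{Free hypermultiplet}

For one massive hypermultiplet, $X$ generates a U(1) under which $V$ has charges
$+1$ and $-1$, each once. The maximum is therefore five. The same holds for a
massless hypermultiplet whose U(1) acts on the auxiliary fields. This sharpens the
no-go theorem of \cite{HSW} from eight supercharges to six, with no assumption of
covariance.

Some condition like (\ref{even}) is unavoidable. For a massless hypermultiplet
with $G$ trivial, $V=\CC\oplus\CC$ is even, and the $O(4)$ multiplet of \cite{LR}
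closes all eight supercharges with finitely many auxiliary fields.

\subsection{Eguchi-Hanson and $T^*CP(n)$}

Ref.~\cite{BX} lists three superpotentials for the Eguchi-Hanson model
$T^*CP(1)$, one for each generator of SU(2). Any nonzero combination rotates
$CP(1)$ about an axis, and the vacua are the two poles. At either pole, $V$ is the
sum of the tangent and cotangent lines, which have opposite nonzero charges. The
maximum is again five. More generally, it is five in any model with a vacuum at
which some eigenvalue of $L_X$ on $V$ has odd multiplicity.

The obstruction can also be present with no potential and no symmetry. Take the
Calabi metric \cite{Calabi} on $T^*CP(n)$, and let $M_0$ be the zero section. There
$V$ is the sum of the tangent and cotangent bundles of $CP(n)$, so
\be
c(V)=(1+y)^{n+1}(1-y)^{n+1}=1-(n+1)y^2+\cdots,
\ee
where $y$ is the hyperplane class. If $[V]=2\xi$, then $c_1(\xi)=0$ and
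$c_2(V)=2c_2(\xi)$. This is impossible for even $n\ge2$. For these targets five is
the maximum, however the auxiliary fields break the isometries.

\subsection{A compact target}

The Hilbert scheme of two points on K3 is a compact hyper-K\"ahler manifold of
real dimension eight, with $\int c_2^2=828$ and $\int c_4=324$ \cite{EGL}. Here
(\ref{super}) is defined only in patches, but (\ref{L}) and (\ref{susy}) are
global. Suppose $[V]=2\xi$. Then $c_1(\xi)$ is torsion, and up to torsion
\be
c_2(V)=2c_2(\xi),\qquad c_4(V)=2c_4(\xi)+c_2(\xi)^2 .
\ee
Integration gives $324=2\int c_4(\xi)+207$, which has no integer solution. The
maximum is five for this model too.

\section{Conclusions}

The fields of the $N=1$ superspace sigma model carry five off-shell
supersymmetries, for every hyper-K\"ahler target, in four, five and six
dimensions. When the tangent bundle is not divisible by two over the vacua, no
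finite set of auxiliary fields carries more. In that case one must also choose
between the fifth supersymmetry and manifest $N=1$ supersymmetry, since no special
five-plane contains the $N=1$ algebra.

We have not shown that (\ref{even}) is sufficient for closing more than five. Our
argument gives no upper bound for K3, for the massless Eguchi-Hanson model with no
symmetry imposed, or for potentials without a supersymmetric vacuum. It also does
not apply to dual descriptions by tensor gauge fields, which violate conditions 1
and 2, or to algebras with off-shell central charges.

\end{document}
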